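\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\M}{\mathcal M}
\newcommand{\X}{\mathcal X_\alpha}
\newcommand{\E}{\mathcal E}
\newcommand{\g}{\mathfrak g}
\newcommand{\jj}{\mathbf j}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\RH}{\mathrm{RH}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\title[The semiclassical limit of the Hitchin metric]{A Short Proof of the Semiclassical Limit of Parabolic Hitchin Metrics}
\author{Claude}
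\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Heller, Heller and Meneses showed that the rescaled Hitchin metric for strongly parabolic $\mathfrak{sl}(2,\C)$-Higgs bundles on a punctured sphere converges real analytically to the hyperpolygon metric as the weights tend to zero, and that the level sets of the energy converge with it. We give a shorter proof. The convergence of a single twistor line is checked by hand, and it spreads to all others because the hyperpolygon space is connected. No loop group factorization or local model solution is needed.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The solutions of Hitchin's self-duality equations on a Riemann surface form a hyperk\"ahler manifold \cite{Hit}. By work of Simpson \cite{Si90} and Konno \cite{Ko93}, this remains true on a punctured surface once parabolic weights $\alpha$ are prescribed. In rank two on the sphere, the moduli space $\M_{\mathrm{Higgs}}(\alpha)$ has a finite-dimensional relative, the hyperpolygon space $\X$ of \cite{Ko02}. For small weights, Godinho--Mandini \cite{GM} identified $\X$ with an open part of $\M_{\mathrm{Higgs}}(\alpha)$. This identification respects the holomorphic symplectic forms \cite{BFGM}, but not the metrics.

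The main theorem of Heller--Heller--Meneses \cite{HHM} compares the metrics in a limit. Multiply the weights and the Higgs fields by $t$, and divide the Hitchin metric and the energy by $t$. As $t\to0$, the metric converges real analytically to that of $\X$, and so do the regular level sets of the energy. We reprove this statement in full as Theorem~\ref{thm:main}.

The case of four equal weights was treated earlier by Heller--Heller--Traizet \cite{HHT}. For general $n$ we know of three proofs of convergence. In \cite{HHM}, hyperpolygon twistor lines are deformed to real sections of the Deligne--Hitchin space. A real section need not be a twistor line \cite{HH}, so the harmonic metric is then built by an Iwasawa factorization, which is controlled at the punctures by comparison with model solutions. The sequel \cite{HHM2} covers all ranks, and builds the harmonic metric using local solutions of Nahm's equations. Fredrickson--Yae \cite{FY} obtain pointwise convergence by gluing local models and perturbing the result. All three construct the harmonic metric of every Higgs bundle under consideration, with control at the punctures as $t\to0$.

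Our strategy is to omit this construction. The Hitchin twistor lines already exist, and for fixed $t$ they vary continuously with the Higgs bundle. The implicit function theorem gives an analytic family of sections, and its uniqueness statement shows that this family agrees with the twistor lines on an open and closed set. So it is enough to find one point of agreement. We use a fixed point of the circle action, where the harmonic metric is read off from a parallel Hermitian form. The rest is formal. The form $\omega_J$ is exactly linear in $t$, the twistor lines give $J$, these two give the metric, and the metric gives the differential of the energy. The residue formulas of \cite{HHM} for the Goldman form and for the energy are therefore not needed. We also prove that Higgs bundles of energy $O(t)$ have trivial underlying bundle, for which \cite{HHM} refers to work in preparation.

Several ingredients come from earlier work. Deforming twistor lines from $t=0$ is the method of \cite{HHT,HHM}. Our map $\tau_t$ is a form of the transition map of \cite{HHM2}, where sections with prescribed values at $0$ and $\infty$ are also constructed. Proposition~\ref{prop:ift} is an instance of the classical deformation theory of twistor lines \cite{Kod,HKLR}. That real sections near a twistor line are twistor lines is well known \cite{Si97,Si22}, and connectedness was used to recognize twistor lines in the setting of \cite{HHT}. The harmonic metrics in Section~\ref{sec:one} are Hodge metrics \cite{Si88}, and the $\SU(1,1)$-representations there are of the kind studied by Deroin--Tholozan \cite{DT}. What we add is that one point in each chamber of weights, together with continuity, replaces the local analysis. The results we quote all concern a fixed weight vector.

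\medskip
\noindent\textbf{Organization of the paper.}
Sections~\ref{sec:higgs} and~\ref{sec:hp} collect the background and place both kinds of twistor lines in one complex manifold. Section~\ref{sec:lines} shows that the twistor lines are analytic at $t=0$. The main theorem is stated and proved in Section~\ref{sec:limit}.

\section{Twistor theory for parabolic Higgs bundles}\label{sec:higgs}

This section fixes the notation and states the results on Higgs bundles that we quote.

\subsection{Strongly parabolic Higgs bundles}
Let $p_1,\dots,p_n\in\C$ be distinct, with $n\ge4$, and let $\Sigma_0=\CP^1\setminus\{p_1,\dots,p_n\}$. Fix disjoint closed discs $\D_j$ centred at the $p_j$ and a base point $z_0\in\C$ outside them. We write $\zeta=z-p_j$ on $\D_j$, and $\Sigma'$ for the complement in $\CP^1$ of the open discs. Put $\g=\mathfrak{sl}(2,\C)$.

The weight vector $\alpha\in(0,\frac12)^n$ is always \emph{generic} and \emph{small}:
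\[
\sum_j\pm\alpha_j\ne0\ \text{ for all choices of signs},\qquad \sum_j\alpha_j<1 .
\]
A strongly parabolic Higgs bundle consists of a rank two bundle $E\to\CP^1$ with trivial determinant, lines $\ell_j\subset E_{p_j}$, and a trace-free Higgs field $\Phi=\phi\,dz$ with at most simple poles at the $p_j$, whose residue at $p_j$ kills $\ell_j$. Let $0<t\le1$. The Higgs bundle is stable for the weights $t\alpha$ if $\deg L+\sum_j\pm t\alpha_j<0$ for every $\Phi$-invariant line subbundle $L$, where the sign is $+$ exactly when $L_{p_j}=\ell_j$. The moduli space $\M_t=\M_{\mathrm{Higgs}}(t\alpha)$ of stable objects is a connected complex manifold of dimension $2n-6$ \cite{BY}.

\subsection{The non-abelian Hodge correspondence}
A Hermitian metric $h$ of determinant one on $E|_{\Sigma_0}$ is \emph{tame} if near each $p_j$ it is mutually bounded with $\diag(|\zeta|^{2t\alpha_j},|\zeta|^{-2t\alpha_j})$, in a holomorphic frame whose first vector spans $\ell_j$ at $p_j$. Its Chern connection is $D_h=\partial_h+\bar\partial$.

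\begin{theorem}[Simpson \cite{Si90}; Mochizuki \cite{Mo} for general $\lambda$]\label{thm:simpson}
Each point of $\M_t$ has a unique tame metric $h$ which is harmonic, that is, $F_{D_h}+[\Phi,\Phi^*]=0$.

For $\lambda\in\C$, the $(\bar\partial+\lambda\Phi^*)$-holomorphic sections with $|s|_h=O(|\zeta|^{-1/2})$ define a bundle $E^\lambda\to\CP^1$ with trivial determinant. On it, $\lambda\partial_h+\Phi$ has at most simple poles, with trace-free residues. A section of $E^\lambda$ near $p_j$ has bounded norm exactly when its value at $p_j$ lies in a certain line $\ell_j^\lambda$, and the residue acts on this line by $\lambda t\alpha_j$. For $\lambda=0$ one recovers the Higgs bundle.
\end{theorem}

For $\lambda\ne0$ this gives a logarithmic connection $\nabla^\lambda=D_h+\lambda^{-1}\Phi+\lambda\Phi^*$ on $E^\lambda$. Let $\rho^\lambda$ be its monodromy, in a unitary basis at $z_0$. When $|\lambda|=1$ the form $\lambda^{-1}\Phi+\lambda\Phi^*$ is self-adjoint, so $h$ is a parallel pairing between $\nabla^\lambda$ and $\nabla^{-\lambda}$. Hence
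\begin{equation}\label{eq:rho}
\rho^{-\lambda}=\bigl((\rho^\lambda)^*\bigr)^{-1}\qquad(|\lambda|=1).
\end{equation}

\begin{theorem}[Konno \cite{Ko93}]\label{thm:konno}
The manifold $\M_t$ is the hyperk\"ahler quotient, by the unitary gauge group, of an affine space of pairs $(\bar\partial_E,\Phi)$ on a fixed Hermitian bundle. On variations $(a\,d\bar z,\varphi\,dz)$ the flat structure is
\[
\|(a,\varphi)\|^2=\frac1\pi\int\tr(aa^*+\varphi\varphi^*)\,d^2z,\qquad I=i,\qquad J(a,\varphi)=(i\varphi^*,-ia^*),
\]
where $d^2z$ is Lebesgue measure. The conjugacy class of $\rho^1$ is a $J$-holomorphic function on $\M_t$. A convergent sequence in $\M_t$ is represented by solutions which converge smoothly on compact subsets of $\Sigma_0$, with $|\phi|$ bounded in $L^p(\D_j)$ for some $p>2$.
\end{theorem}

The last sentence describes the topology of the quotient. The Higgs fields lie in a weighted Sobolev space contained in such an $L^p$, and elliptic regularity applies in Coulomb gauge. See also \cite{KW}, and \cite{CFW} for a recent account of the construction. We denote the metric by $g_t^{Hit}$ and define the energy by
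\[
\E_t=\frac1\pi\int|\phi|_h^2\,d^2z .
\]

\subsection{Logarithmic connections}
We use two classical facts. The first is the Frobenius normal form. If $A_1,\dots,A_n\in\g$ are small, there is a unique holomorphic gauge transformation on $\D_j$, equal to $1$ at $p_j$, which takes $d+\sum_kA_k\frac{dz}{z-p_k}$ to $d+A_j\frac{d\zeta}{\zeta}$. It tends uniformly to $1$ as $A\to0$. The same holds at $\infty$, with residue $-\sum_kA_k$. The second fact is the uniqueness of the Deligne extension.

\begin{lemma}\label{lem:deligne}
Let $0<|t|\le1$. A rank two logarithmic connection over $\CP^1$ with poles at the $p_j$ and residue eigenvalues $\pm t\alpha_j$ has irreducible monodromy. Two such connections with conjugate monodromy are isomorphic.
\end{lemma}

\begin{proof}
An invariant line subbundle would have degree $\sum_j\pm t\alpha_j$, which is not an integer. A parallel isomorphism over $\Sigma_0$ and its inverse are $O(|\zeta|^{-2|t|\alpha_j})$. Since $2|t|\alpha_j<1$, both extend over $p_j$.
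\end{proof}

\section{Hyperpolygon spaces}\label{sec:hp}

We describe the twistor space of $\X$ by residues, and then view the Hitchin twistor lines as sections of the same space.

\subsection{The hyperk\"ahler quotient}
Let $V\cong\C^{4n}$ be the space of tuples $q=(v_j,w_j)_{j=1}^n$ of column vectors $v_j\in\C^2$ and row vectors $w_j\in(\C^2)^*$. Give it the Euclidean metric and the complex structures $I=i$ and $J=i\jj$, where $\jj(v,w)=(-w^*,v^*)$. The map $\jj$ is antilinear and $\jj^2=-1$. The hyperpolygon space $\X$ is the quotient by $\SU(2)\times(S^1)^n$ of the solution set of
\[
w_jv_j=0,\quad |v_j|^2-|w_j|^2=2\alpha_j,\quad \sum_jv_jw_j=0,\quad\sum_j(v_jv_j^*-w_j^*w_j)_0=0 .
\]
Here $(\cdot)_0$ is the trace-free part. By \cite{Ko02}, $\X$ is a connected hyperk\"ahler manifold, and the energy $\E_{HP}=\sum_j|w_j|^2$ is proper and has compact critical set. We denote the metric by $g^{HP}$.

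\subsection{Twistor lines}
Let $Z$ be the space of $\SL(2,\C)$-orbits of stable tuples $(\lambda;R_j,\ell_j)$, where $\lambda\in\C$, $R_j\in\g$, the $\ell_j\subset\C^2$ are lines, and
\[
R_j|_{\ell_j}=\lambda\alpha_j,\qquad\sum_jR_j=0 .
\]
Stability means that $\sum_{\ell_j=\ell}\alpha_j<\sum_{\ell_j\ne\ell}\alpha_j$ for each line $\ell$ invariant under all $R_j$. Writing $R_j=(v_jw_j)_0$ and $\ell_j=\C v_j$ presents the fibre $Z_\lambda$ as the quotient by $\SL(2,\C)\times(\C^*)^n$ of the stable solutions of
\begin{equation}\label{eq:level}
w_jv_j=2\lambda\alpha_j,\qquad\sum_j(v_jw_j)_0=0 .
\end{equation}

We use the standard description of the twistor space of a hyperk\"ahler quotient \cite[Section 3]{HKLR}, \cite{Nak,Ko02}. The equations \eqref{eq:level} have surjective differential in $q$ at stable points, and $Z\to\C$ is a holomorphic submersion of complex manifolds. The twistor line of $x=[q]\in\X$ is $\sigma_{0,x}(\lambda)=[q+\lambda\jj q]$, that is,
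\begin{equation}\label{eq:line}
R_j=v_jw_j+\lambda(v_jv_j^*-w_j^*w_j)_0-\lambda^2w_j^*v_j^*,\qquad\ell_j=\C(v_j-\lambda w_j^*).
\end{equation}
Each map $x\mapsto\sigma_{0,x}(\lambda)$ is a real analytic diffeomorphism $\X\to Z_\lambda$. It is $I$-holomorphic for $\lambda=0$ and $J$-holomorphic for $\lambda=1$. We identify $Z_0$ with $\X$.

For $\lambda\ne0$, genericity excludes invariant lines, and $A_j=R_j/\lambda$ identifies $Z_\lambda$ with
\[
Y=\Bigl\{A\in\g^n:\ \det A_j=-\alpha_j^2,\ \sum_jA_j=0\Bigr\}\Big/\SL(2,\C).
\]
Put $\tau_0[A]=[A^*]$. For $|\lambda|=1$ we regard $\tau_0$ as a map $Z_\lambda\to Z_{-\lambda}$. It is induced by the map $-\lambda\jj$ of $V$, which sends $q+\lambda\jj q$ to $q-\lambda\jj q$. In particular $\tau_0(\sigma_{0,x}(\lambda))=\sigma_{0,x}(-\lambda)$.

\begin{lemma}\label{lem:chart}
Let $x_0=[q]\in\X$, and let $T\subset V$ be the horizontal space at $q$, which is invariant under $i$ and $\jj$. There are a ball $B\subset T$ about $0$ and a fibre-preserving holomorphic chart $\chi\colon\{|\lambda|<2\}\times B\to Z$ with $\chi(\lambda,0)=\sigma_{0,x_0}(\lambda)$, in which $\tau_0\colon Z_\lambda\to Z_{-\lambda}$ takes the form
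\[
\xi\longmapsto-\lambda\jj\xi+O(|\xi|^2)\qquad(|\lambda|=1).
\]
\end{lemma}

\begin{proof}
The differential of $x\mapsto\sigma_{0,x}(\lambda)$ is induced by $1+\lambda\jj$, which maps $T$ onto itself. So $T$ is tangent to \eqref{eq:level} at $q_\lambda=q+\lambda\jj q$, and projects isomorphically onto the tangent space of $Z_\lambda$. The differential of \eqref{eq:level} at $q_\lambda$ is onto, so it has a right inverse holomorphic in $\lambda\in\C$. Correct $q_\lambda+\xi$ along the image of this right inverse. The implicit function theorem gives solutions $q_\lambda+\xi+O(|\xi|^2)$ of \eqref{eq:level}, and we let $\chi(\lambda,\xi)$ be their classes. Along $\xi=0$ the map $\chi$ is injective with invertible differential, so it is a chart for small $B$. Applying $-\lambda\jj$ gives the formula.
\end{proof}

\subsection{Hyperpolygons and Higgs bundles}
For $x=[v,w]$ let $\Gamma_t(x)\in\M_t$ be the trivial bundle with
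\[
\ell_j=\C v_j,\qquad\Phi=t\sum_jv_jw_j\frac{dz}{z-p_j}.
\]
By \cite{GM}, $\Gamma_t$ is a biholomorphism from $(\X,I)$ onto the Zariski open subset of $\M_t$ where $E$ is trivial. Its image is dense because $\M_t$ is connected. By \cite{BFGM}, the K\"ahler forms $\omega_J=g(J\cdot,\cdot)$ satisfy
\begin{equation}\label{eq:omega}
\Gamma_t^*\omega_J^{Hit}=t\,\omega_J^{HP}.
\end{equation}

Let us check the constant. On both sides $\omega_J=\operatorname{Re}(i\,d\theta)$, where the Liouville form $\theta$ is $-\frac1\pi\int\tr(\phi a)\,d^2z$ and $\sum_jw_j\,dv_j$ respectively. A variation $\dot v$ of the lines is equivalent to the variation $a=\partial_{\bar z}\eta$ with fixed lines, where $\eta\in C_c^\infty(\C,\g)$ is constant near $p_j$ and $\eta(p_j)v_j=\dot v_j$. Since $\partial_{\bar z}\zeta^{-1}=\pi\delta_{p_j}$, integration by parts gives $-\frac1\pi\int\tr(\phi a)\,d^2z=t\sum_jw_j\dot v_j$.

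\begin{remark}
The limit theorem presupposes compatible normalizations. As in \cite{HHM}, ours make the symplectic forms agree and give the matrices $R_j/\lambda$ in \eqref{eq:line} the eigenvalues $\pm\alpha_j$. On each side the energy is the squared norm of $\Phi$ or $w$. The integral $2i\int\tr(\Phi\wedge\Phi^*)$ equals $4\pi\E_t$, and corresponds to $4\pi\E_{HP}$.
\end{remark}

For $0<|t|\le1$ and $[A]\in Y$, let $\RH_t[A]$ be the conjugacy class of the monodromy of
\[
\nabla_{tA}=d+t\sum_jA_j\frac{dz}{z-p_j}.
\]
By Lemma~\ref{lem:deligne}, $\RH_t$ is an injective holomorphic map into the manifold of irreducible representations with local eigenvalues $e^{\pm2\pi it\alpha_j}$. Both sides have dimension $2n-6$, so $\RH_t$ is an open embedding.

Now let $t>0$ and apply Theorem~\ref{thm:simpson} to $\Gamma_t(x)$. If $E^\lambda$ is trivial, then in a global frame $\lambda\partial_h+\Phi=\lambda\partial+t\sum_jR_j\frac{dz}{z-p_j}$, and we put
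\[
\sigma_{t,x}(\lambda)=[\lambda;R_j,\ell_j^\lambda]\in Z_\lambda .
\]
This is the Hitchin twistor line, as far as it is Fuchsian. We have $\sigma_{t,x}(0)=x$. For $\lambda\ne0$ and $y\in Y$, Lemma~\ref{lem:deligne} gives
\begin{equation}\label{eq:criterion}
\sigma_{t,x}(\lambda)\text{ is defined and equals }y\quad\Longleftrightarrow\quad[\rho^\lambda]=\RH_t(y).
\end{equation}

The next lemma is part of the usual identification of the Deligne--Hitchin space with the twistor space. We include a proof because the argument depends on it.

\begin{lemma}\label{lem:cont}
Fix $t\in(0,1]$. The map $(x,\lambda)\mapsto\sigma_{t,x}(\lambda)$ has open domain, is continuous, and is holomorphic in $\lambda$.
\end{lemma}

\begin{proof}
Let $(x_k,\lambda_k)$ converge to a point of the domain. Represent the solutions as in Theorem~\ref{thm:konno}, and call the resulting bundles $E_k$ and $E_\infty$. The Chern curvature of $E^\lambda$ is $-(1+|\lambda|^2)[\Phi,\Phi^*]$. So holomorphic sections of $E_k$ satisfy $\Delta\log|s|\ge-c|\phi_k|^2$ on $\D_j\setminus\{p_j\}$. The logarithmic potentials $P_k$ of $c|\phi_k|^2$ on $\D_j$ are uniformly bounded, since $p>2$. Let $\gamma\in\{0,\frac12\}$. If $|\zeta|^\gamma|s|$ is bounded, the maximum principle for the subharmonic function $\log(|\zeta|^\gamma|s|)+P_k$ gives
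\[
|\zeta|^\gamma|s|\le c'\max_{\partial\D_j}|s|\quad\text{on }\D_j\setminus\{p_j\},
\]
with $c'$ independent of $k$. Hence global sections $s_k$ of $E_k$ with $\max_{\Sigma'}|s_k|=1$ subconverge, smoothly on compact subsets of $\Sigma_0$, to a nonzero global section of $E_\infty$. If each $s_k$ is bounded near $p_j$, so is the limit.

Since $E_\infty$ is trivial, such a limit does not vanish at $z_0$. So there is $c''>0$ with $|s(z_0)|\ge c''\max_{\Sigma'}|s|$ for all large $k$ and all global sections $s$ of $E_k$. A nontrivial bundle of degree zero on $\CP^1$ has a nonzero section vanishing at $z_0$, so $E_k$ is trivial. Moreover, the global frames of $E_k$ with a fixed value at $z_0$ converge to that of $E_\infty$. The residues then converge by Cauchy's formula. The lines converge because limits of bounded sections are bounded.

Holomorphy for $\lambda\ne0$ follows from \eqref{eq:criterion}, and at $\lambda=0$ it follows from continuity.
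\end{proof}

\section{Deformation of twistor lines}\label{sec:lines}

We show that $\sigma_{t,x}$ extends analytically through $t=0$. We first find the only possible candidate, then verify it at one point, and finally everywhere.

\subsection{The real structure}
Choose simple positive loops in $\C$ about the $p_j$, based at $z_0$, and ordered so that the product $M_n\cdots M_1$ of their monodromies is the monodromy of a large circle. For $A\in\g^n$, the monodromies of $\nabla_{tA}$ are holomorphic in $(t,A)$ and satisfy $M_j=1-2\pi itA_j+O(t^2)$. Therefore
\[
\mathcal L_t(A)=\Bigl(\frac{i}{2\pi t}\log M_j\Bigr)_{j=1}^n
\]
is holomorphic near $\{0\}\times\g^n$, and $\mathcal L_0=\mathrm{id}$. On any bounded set and for small $t$, it has an inverse $\mathcal L_t^{-1}$ which is also jointly holomorphic. By the Frobenius normal form, $M_j$ is conjugate to $\exp(-2\pi itA_j)$, and $M_n\cdots M_1$ is conjugate to $\exp(-2\pi it\sum_jA_j)$. So for small $t\ne0$ and $B=\mathcal L_t(A)$,
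\begin{equation}\label{eq:L}
\det B_j=\det A_j,\qquad\sum_jA_j=0\iff e^{-2\pi itB_n}\cdots e^{-2\pi itB_1}=1 .
\end{equation}

\begin{lemma}\label{lem:tau}
The map $\tau_0$ extends to a real analytic map $(t,y)\mapsto\tau_t(y)\in Y$ on a neighbourhood of $\{0\}\times Y$ in $\R\times Y$, such that
\begin{equation}\label{eq:real}
\sigma_{t,x}(-\lambda)=\tau_t\bigl(\sigma_{t,x}(\lambda)\bigr)\qquad(t\ge0,\ |\lambda|=1)
\end{equation}
whenever the right-hand side is defined.
\end{lemma}

\begin{proof}
Put $\tau_t[A]=[\mathcal L_t^{-1}(\mathcal L_t(A)^*)]$. For real $t\ne0$ this replaces each $M_j$ by $(M_j^*)^{-1}$. The result lies in $Y$ by \eqref{eq:L}. It does not depend on the representative $A$, because $\RH_t$ is injective. For $t>0$, equation \eqref{eq:real} follows from \eqref{eq:rho} and \eqref{eq:criterion}. The case $t=0$ was noted before Lemma~\ref{lem:chart}.
\end{proof}

\subsection{The implicit function theorem}
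Let $\mathcal S$ be the space of continuous sections of $Z$ over $\{|\lambda|\le1\}$ which are holomorphic in the interior and of Sobolev class $H^1$ on $S^1$. Convergence in $\mathcal S$ means uniform convergence on the disc and $H^1$-convergence on the circle. This does not depend on charts, and it follows from uniform convergence of holomorphic sections on a larger disc. The notation $\sigma_{t,x}\in\mathcal S$ includes the assertion that $\sigma_{t,x}$ is defined on the closed disc.

\begin{proposition}\label{prop:ift}
For each $x_0\in\X$ there are a connected open neighbourhood $U$, a number $\varepsilon>0$, an open set $\mathcal N\subset\mathcal S$ and a continuous map $(-\varepsilon,\varepsilon)\times U\to\mathcal N$, $(t,x)\mapsto s_{t,x}$, with the following properties.
\begin{itemize}
\item[(i)] $s_{t,x}(0)=x$, and $s_{t,x}(1)$ is real analytic in $(t,x)$.
\item[(ii)] If $0\le t<\varepsilon$, $x\in U$ and $\sigma_{t,x}\in\mathcal N$, then $\sigma_{t,x}=s_{t,x}$.
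\item[(iii)] $s_{0,x}=\sigma_{0,x}$ for all $x\in U$.
\end{itemize}
\end{proposition}

\begin{proof}
Work in the chart of Lemma~\ref{lem:chart}, so that points $x\in Z_0$ near $x_0$ are vectors in $T$. Write $\tau_{t,\lambda}$ for $\tau_t\colon Z_\lambda\to Z_{-\lambda}$ in this chart. Let $H=H^1(S^1,T)$, and let $H_+$ be the closed subspace of series $u=\sum_{k\ge1}u_k\lambda^k$. Near the origin of $\R\times T\times H_+\times H_+$ define
\[
F(t,x,u,u')(\lambda)=x+u'(-\lambda)-\tau_{t,\lambda}\bigl(x+u(\lambda)\bigr).
\]
The map $\tau_{t,\lambda}(\xi)$ is real analytic in $(t,\lambda,\xi)$, and $H^1(S^1)$ is a Banach algebra. So $F$ is a real analytic map to $H$. It vanishes at the origin, where its derivative in $(u,u')$ is
\[
(u,u')\longmapsto u'(-\lambda)+\lambda\,\jj u(\lambda)=\sum_{k\ge1}(-\lambda)^ku_k'+\sum_{k\ge1}\lambda^{1-k}\,\jj u_k .
\]
Every Fourier mode occurs exactly once, so this is an isomorphism $H_+\times H_+\to H$.

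By the analytic implicit function theorem there are $\varepsilon,r>0$ and a ball $U$ about $0$ such that, for $|t|<\varepsilon$ and $x\in U$, the equation $F=0$ has exactly one solution with $\|u\|,\|u'\|<r$. This solution is real analytic in $(t,x)$. Let $\mathcal N$ consist of the sections $x+u$ with $x\in U$, $u\in H_+$ and $\|u\|<r$, and let $s_{t,x}=x+u$ for the solution $(u,u')$. Then (i) holds. If $\sigma_{t,x}=x+\tilde u\in\mathcal N$, then $F(t,x,\tilde u,\tilde u)=0$ by \eqref{eq:real}, and uniqueness gives (ii). Shrinking $U$ so that $\sigma_{0,x}\in\mathcal N$ for all $x\in U$ gives (iii).
\end{proof}

\subsection{One twistor line}\label{sec:one}
We choose a point $x_*\in\X$ and a Hermitian form $Q$ on $\C^2$. Number the punctures so that $\alpha_1$ is the largest weight, and put $\kappa=\alpha_1-\sum_{j\ge2}\alpha_j\ne0$.

If $\kappa<0$, there is a closed polygon in $\R^3\cong i\,\mathfrak{su}(2)$ with side lengths $\alpha_j$. Writing its sides as $(v_jv_j^*)_0$ gives a point $x_*=[v,0]$. Put $Q=\diag(1,1)$.

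If $\kappa>0$, choose real $b_2,\dots,b_n$ with $\sum b_j^2=\kappa$ and $\sum a_jb_j=0$, where $a_j=(2\alpha_j+b_j^2)^{1/2}$. This is possible because $\sum a_jb_j$ is an odd function on a connected sphere. Then
\[
v_1=\sqrt{2\alpha_1}\,e_1,\quad w_1=0,\qquad v_j=a_je_2,\quad w_j=b_je_1^*\quad(j\ge2)
\]
defines a point $x_*\in\X$. Put $Q=\diag(1,-1)$.

\begin{proposition}\label{prop:one}
There are points $x_t\in\X$ such that $\sigma_{t,x_t}\to\sigma_{0,x_*}$ in $\mathcal S$ as $t\to0^+$.
\end{proposition}

\begin{proof}
Let $A_j^0$ be the matrices \eqref{eq:line} for $x_*$ at $\lambda=1$. In both cases they lie in $i\,\mathfrak{su}(Q)$. For real $t$ and $B_j$ in the $\SU(Q)$-orbit of $A_j^0$, consider
\[
\frac{i}{2\pi t}\log\bigl(e^{-2\pi itB_n}\cdots e^{-2\pi itB_1}\bigr)\in i\,\mathfrak{su}(Q).
\]
This is analytic through $t=0$, where it equals $\sum_jB_j$. The derivative $(\eta_j)\mapsto\sum_j[\eta_j,A_j^0]$ is onto, since the annihilator of its image under the trace form commutes with the irreducible tuple $A^0$. So the expression has zeros $B^t\to A^0$. Put $A^t=\mathcal L_t^{-1}(B^t)$. Then $A^t\to A^0$, and $[A^t]\in Y$ by \eqref{eq:L}.

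The connection $\nabla=\nabla_{tA^t}$ has monodromy in $\SU(Q)$. It therefore has a parallel Hermitian form $Q_t$ with $\det Q_t=\det Q$, and $Q_t\to Q$ uniformly on $\Sigma'$. On $\D_j$ the Frobenius normal form gives a holomorphic frame $f_\pm$ with $\nabla f_\pm=\pm t\alpha_jf_\pm\,d\zeta/\zeta$. We may choose it to converge uniformly to a constant eigenbasis of $A_j^0$, with $f_+\to v_j-w_j^*$. The parallel sections $\zeta^{\mp t\alpha_j}f_\pm$ have distinct monodromy eigenvalues of modulus one, so they are $Q_t$-orthogonal. Thus, in the frame $f_\pm$,
\begin{equation}\label{eq:Q}
Q_t=\diag\bigl(c_+|\zeta|^{2t\alpha_j},\,c_-|\zeta|^{-2t\alpha_j}\bigr),\qquad c_\pm\in\R\setminus\{0\}.
\end{equation}
Let $\ell_j(t)$ be the $\alpha_j$-eigenline of $A_j^t$.

\smallskip
\emph{The case $\kappa<0$.} Let $x_t=[0;0,\ell_j(t)]$, which is stable for small $t$ because stability is open. By \eqref{eq:Q}, $Q_t$ is a tame flat metric, so it is the harmonic metric of $\Gamma_t(x_t)$. Hence $\sigma_{t,x_t}(\lambda)=[\lambda;\lambda A_j^t,\ell_j(t)]$. This tends to $\sigma_{0,x_*}$ locally uniformly on $\C$.

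\smallskip
\emph{The case $\kappa>0$.} After a constant change of basis in $\SL(2,\C)$ tending to the identity, $\ell_1(t)=\C e_1$. We claim that $k=Q_t(e_1,e_1)$ is positive on $\Sigma_0$ for small $t$. This is clear on $\Sigma'$. On $\D_j$ write $e_1=y_+f_++y_-f_-$, so that
\[
k=k_++k_-,\qquad k_\pm=c_\pm|y_\pm|^2|\zeta|^{\pm2t\alpha_j}.
\]
The holomorphic functions $y_\pm$ tend uniformly to constants. For $j\ge2$ the vector $v_j-w_j^*$ is $Q$-negative, so $c_+<0<c_-$ and $y_-$ has no zeros. Then $|k_+/k_-|$ is subharmonic, tends to $0$ at $p_j$, and is less than $1$ on $\partial\D_j$. For $j=1$ the vector $v_1$ is a multiple of $e_1$, so $c_-<0<c_+$ and $y_+$ has no zeros. Now $|k_-/k_+|$ has the same three properties, because $y_-(p_1)=0$ and $4t\alpha_1<2$. The maximum principle proves the claim. We also see that $k$ is comparable to $|\zeta|^{2t\alpha_1}$ near $p_1$, and to $|\zeta|^{-2t\alpha_j}$ near the other $p_j$.

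Let $L$ be the holomorphic line bundle spanned by $e_1$, and let $L^\perp\cong\mathcal O^2/L$ be its $Q_t$-orthogonal complement over $\Sigma_0$. Reversing the sign of $Q_t$ on $L^\perp$ gives the metric $h=\diag(k,k^{-1})$ on $L\oplus\mathcal O^2/L$. Since $\nabla$ preserves $Q_t$, it decomposes as $D_h+\Phi+\Phi^*$, where $\Phi\colon L\to\mathcal O^2/L$ is the lower left entry of its connection form. Flatness of $\nabla$ says that $h$ is harmonic. By the growth of $k$, it is tame for the lines $\ell_1=\C e_1$ and $\ell_j=\C e_2$, $j\ge2$.

Write $\ell_j(t)=\C(m_je_1+e_2)$ for $j\ge2$, and consider the section of $Z$ given by
\[
R_j=\begin{pmatrix}\lambda(A_j^t)_{11}&\lambda^2(A_j^t)_{12}\\(A_j^t)_{21}&\lambda(A_j^t)_{22}\end{pmatrix},\qquad\ell_1=\C e_1,\qquad\ell_j=\C(\lambda m_je_1+e_2).
\]
As $t\to0$ these data tend to those of $\sigma_{0,x_*}$ in \eqref{eq:line}, locally uniformly on $\C$. In particular the value $x_t$ at $\lambda=0$ is stable for small $t$, and $\Gamma_t(x_t)$ is the Higgs bundle just found. For $\lambda\ne0$ the value is $[A^t]\in Y$. The connection $\nabla^\lambda$ is conjugate to $\nabla$ by $\diag(\lambda,1)$ on $L\oplus L^\perp$. By \eqref{eq:criterion}, the section is $\sigma_{t,x_t}$.
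\end{proof}

\subsection{All twistor lines}

\begin{theorem}\label{thm:lines}
In Proposition~\ref{prop:ift}, after decreasing $\varepsilon$, we have $\sigma_{t,x}=s_{t,x}$ for all $0\le t<\varepsilon$ and all $x\in U$.
\end{theorem}

\begin{proof}
For $0<t<\varepsilon$ let $U_t=\{x\in U:\sigma_{t,x}=s_{t,x}\}$. This set is open by Lemma~\ref{lem:cont} and Proposition~\ref{prop:ift}(ii). By \eqref{eq:criterion} it is cut out by the equations $[\rho^\lambda]=\RH_t(s_{t,x}(\lambda))$ for $0<|\lambda|\le1$. Both sides are continuous in $x$, so it is also closed. Hence $U_t$ is empty or equal to $U$.

Call $x\in\X$ \emph{good} if $\sigma_{t,x_t}\to\sigma_{0,x}$ in $\mathcal S$ as $t\to0^+$, for some points $x_t$. Suppose that $U$ contains a good point. For small $t$ we then have $x_t\in U$ and $\sigma_{t,x_t}\in\mathcal N$. So $x_t\in U_t$, and $U_t=U$. Since $s_{t,x}\to\sigma_{0,x}$, every point of $U$ is then good.

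The sets $U$ cover $\X$, so the good points form an open and closed set. It contains $x_*$ by Proposition~\ref{prop:one}, and $\X$ is connected. Thus every $U$ contains a good point, and $U_t=U$ for all small $t$.
\end{proof}

\section{The semiclassical limit}\label{sec:limit}

It remains to pass from twistor lines to the rescaled metric and energy on $\X$,
\[
\hat g_t=t^{-1}\Gamma_t^*g_t^{Hit},\qquad\hat\E_t=t^{-1}\E_t\circ\Gamma_t\qquad(0<t\le1).
\]
We set $\hat g_0=g^{HP}$ and $\hat\E_0=\E_{HP}$.

\subsection{Energy}
Let $W$ be the real analytic vector field on $\X=Z_0$ with flow $\psi_r[v,w]=[v,e^rw]$. Under $\Gamma_t$ this flow becomes $\Phi\mapsto e^r\Phi$.

\begin{lemma}\label{lem:energy}
For $0\le t\le1$ we have $d\hat\E_t=2\hat g_t(W,\cdot)$ and $\hat\E_t(x_*)=\E_{HP}(x_*)$.
\end{lemma}

\begin{proof}
On the two flat spaces, the energies have gradients $(0,2w)$ and $(0,2\Phi)$. The gradient on the quotient is the horizontal projection, which is twice the generator of the flow. This is the first claim; compare \cite{Hit,BY}.

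If $\kappa<0$, both energies vanish at $x_*$. Let $\kappa>0$, so that $\E_{HP}(x_*)=\kappa$. The matrix $\diag(i,-i)$ preserves the lines of $\Gamma_t(x_*)$ and changes the sign of $\Phi$. By uniqueness, the harmonic metric is diagonal, say $h=\diag(e^u,e^{-u})$. Hitchin's equation reads $\Delta u=-4|\phi|_h^2$ on $\Sigma_0$. By tameness, $u$ differs by a bounded function from $2t\alpha_1\log|\zeta|$ near $p_1$, and from $-2t\alpha_j\log|\zeta|$ near the other $p_j$. The Laplacian of a bounded superharmonic function has no point masses. So, as measures on $\CP^1$,
\[
\Delta u=-4|\phi|_h^2+4\pi t\Bigl(\alpha_1\delta_{p_1}-\sum_{j\ge2}\alpha_j\delta_{p_j}\Bigr).
\]
The total mass is zero, which gives $\E_t(\Gamma_t(x_*))=t\kappa$.
\end{proof}

\subsection{The hyperk\"ahler metrics}
The following statement contains the main theorem of \cite{HHM}.

\begin{theorem}\label{thm:main}
Let $\alpha$ be generic and small.
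\begin{itemize}
\item[(i)] The families $\hat g_t$ and $\hat\E_t$, $t\ge0$, extend real analytically in $(t,x)$ to a neighbourhood of $\{0\}\times\X$ in $\R\times\X$. In particular, $t^{-1}\Gamma_t^*g_t^{Hit}$ converges real analytically to $g^{HP}$ on every compact subset of $\X$.
\item[(ii)] Let $C>0$ be a regular value of $\E_{HP}$. For small $t>0$, the set $\{\E_t\le tC\}\subset\M_t$ lies in $\Gamma_t(\X)$, and $tC$ is a regular value of $\E_t$. The hypersurfaces $\Gamma_t^{-1}(\E_t^{-1}(tC))$ are the images of a real analytic family of embeddings of $\E_{HP}^{-1}(C)$, which is the inclusion at $t=0$. The domains $\Gamma_t^{-1}\{\E_t\le tC\}$ converge to $\{\E_{HP}\le C\}$ as domains with smooth boundary.
\end{itemize}
\end{theorem}

\begin{proof}
(i) It suffices to work near a point $(0,x_0)$, since local extensions agree by the identity theorem in $t$. Consider $f_t\colon U\to Y$, $f_t(x)=s_{t,x}(1)$. It is real analytic in $(t,x)$, and $f_0$ is a local diffeomorphism. So near $(0,x_0)$ the complex structure of $Y$ pulls back to a real analytic family
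\[
J_t=(df_t)^{-1}\circ i\circ df_t .
\]
Here $J_0$ is the complex structure $J$ of $\X$. For $t>0$, Theorem~\ref{thm:lines} shows that $\RH_t(f_t(x))$ is the class $[\rho^1]$ attached to $\Gamma_t(x)$. Hence $J_t=\Gamma_t^*J$ by Theorem~\ref{thm:konno}. Now \eqref{eq:omega} gives, for small $t\ge0$,
\[
\hat g_t=\omega_J^{HP}(\,\cdot\,,J_t\,\cdot\,),
\]
and the right-hand side is the required extension. By Lemma~\ref{lem:energy},
\[
\hat\E_t(x)=\E_{HP}(x_*)+2\int_{x_*}^x\hat g_t(W,\cdot).
\]
Integrate along a fixed path from $x_*$ to $x_0$, followed by the segment from $x_0$ to $x$ in a chart. This extends $\hat\E_t$ analytically.

(ii) We first confine the sublevel sets. Choose $C'>C+1$ above all critical values of $\E_{HP}$, and let $K$ be the compact set $\{\E_{HP}\le C'\}$. By (i), $\hat\E_t\ge C+1$ on $\partial K$ for small $t$. The field $2W$ is the gradient of the proper function $\E_{HP}$, so each point outside $K$ is $\psi_r(y)$ for some $y\in\partial K$ and $r>0$. By Lemma~\ref{lem:energy}, $\hat\E_t$ is nondecreasing along this flow. Hence $\hat\E_t\ge C+1$ on $\X\setminus K$. The set $\Gamma_t(\X\setminus K)$ is dense in $\M_t\setminus\Gamma_t(K)$, so
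\[
\{\E_t\le tC\}\subset\Gamma_t(K).
\]

Let $S=\E_{HP}^{-1}(C)$, a compact hypersurface. The map $(y,r)\mapsto\psi_r(y)$ is a real analytic diffeomorphism from $S\times(-1,1)$ onto a neighbourhood $N$ of $S$, and $W\ne0$ on its closure. For small $t$, the function $\hat\E_t-C$ has the same sign as $\E_{HP}-C$ outside $N$. Indeed, this holds on $K\setminus N$ by uniform convergence, and outside $K$ by the previous paragraph. On $N$ we have $d\hat\E_t(W)>0$, so $tC$ is a regular value of $\E_t$. By (i) and the implicit function theorem, the equation $\hat\E_t(\psi_r(y))=C$ has a unique solution $r=r(t,y)$ in $(-1,1)$. It is real analytic in $(t,y)$, and $r(0,y)=0$. The maps $y\mapsto\psi_{r(t,y)}(y)$ are the required embeddings. Finally, $\{\hat\E_t\le C\}$ agrees with $\{\E_{HP}\le C\}$ outside $N$ and is given by $r\le r(t,y)$ inside $N$. So the domains converge.
\end{proof}

\begin{remark}
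Part (i) gives a convergent expansion $\Gamma_t^*g_t^{Hit}=t\bigl(g^{HP}+\sum_{k\ge1}t^kg^{(k)}\bigr)$ on each compact set. The description of the coefficients by iterated integrals and the extension to higher rank are separate results, for which we refer to \cite{HHM,HHM2}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BFGM} I.~Biswas, C.~Florentino, L.~Godinho, A.~Mandini, \emph{Symplectic form on hyperpolygon spaces}, Geom. Dedicata \textbf{179} (2015) 187--195.

\bibitem{BY} H.~Boden, K.~Yokogawa, \emph{Moduli spaces of parabolic Higgs bundles and parabolic $K(D)$ pairs over smooth curves I}, Int. J. Math. \textbf{7} (1996) 573--598.

\bibitem{CFW} B.~Collier, L.~Fredrickson, R.~Wentworth, \emph{Conformal limits for parabolic $\SL(n,\C)$-Higgs bundles}, arXiv:2407.16798.

\bibitem{DT} B.~Deroin, N.~Tholozan, \emph{Supra-maximal representations from fundamental groups of punctured spheres to $\mathrm{PSL}(2,\R)$}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{52} (2019) 1305--1329.

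\bibitem{FY} L.~Fredrickson, A.~Yae, \emph{Hyperk\"ahler degenerations from parabolic $\SL(2,\C)$-Higgs bundles moduli spaces on the punctured sphere to hyperpolygon spaces}, arXiv:2601.10656.

\bibitem{GM} L.~Godinho, A.~Mandini, \emph{Hyperpolygon spaces and moduli spaces of parabolic Higgs bundles}, Adv. Math. \textbf{244} (2013) 465--532.

\bibitem{HH} L.~Heller, S.~Heller, \emph{Higher solutions of Hitchin's self-duality equations}, J. Integrable Syst. \textbf{5} (2020).

\bibitem{HHM} L.~Heller, S.~Heller, C.~Meneses, \emph{Semiclassical limits of strongly parabolic Higgs bundles and hyperpolygon spaces}, arXiv:2512.24236.

\bibitem{HHM2} L.~Heller, S.~Heller, C.~Meneses, \emph{Universal expansions of Hitchin metrics on punctured spheres}, arXiv:2612.35073.

\bibitem{HHT} L.~Heller, S.~Heller, M.~Traizet, \emph{Loop group methods for the non-abelian Hodge correspondence on a 4-punctured sphere}, Math. Ann. \textbf{392} (2025) 2981--3064.

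\bibitem{Hit} N.~J.~Hitchin, \emph{The self-duality equations on a Riemann surface}, Proc. London Math. Soc. \textbf{55} (1987) 59--126.

\bibitem{HKLR} N.~J.~Hitchin, A.~Karlhede, U.~Lindstr\"om, M.~Ro\v cek, \emph{Hyperk\"ahler metrics and supersymmetry}, Commun. Math. Phys. \textbf{108} (1987) 535--589.

\bibitem{KW} S.~Kim, G.~Wilkin, \emph{Analytic convergence of harmonic metrics for parabolic Higgs bundles}, J. Geom. Phys. \textbf{127} (2018) 55--67.

\bibitem{Kod} K.~Kodaira, \emph{On stability of compact submanifolds of complex manifolds}, Amer. J. Math. \textbf{85} (1963) 79--94.

\bibitem{Ko93} H.~Konno, \emph{Construction of the moduli space of stable parabolic Higgs bundles on a Riemann surface}, J. Math. Soc. Japan \textbf{45} (1993) 253--276.

\bibitem{Ko02} H.~Konno, \emph{On the cohomology ring of the hyperK\"ahler analogue of the polygon spaces}, Contemp. Math. \textbf{309} (2002) 129--149.

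\bibitem{Mo} T.~Mochizuki, \emph{Asymptotic behaviour of tame harmonic bundles and an application to pure twistor $D$-modules I}, Mem. Amer. Math. Soc. \textbf{185}, no.~869 (2007).

\bibitem{Nak} H.~Nakajima, \emph{Instantons on ALE spaces, quiver varieties, and Kac--Moody algebras}, Duke Math. J. \textbf{76} (1994) 365--416.

\bibitem{Si88} C.~Simpson, \emph{Constructing variations of Hodge structure using Yang--Mills theory and applications to uniformization}, J. Amer. Math. Soc. \textbf{1} (1988) 867--918.

\bibitem{Si90} C.~Simpson, \emph{Harmonic bundles on noncompact curves}, J. Amer. Math. Soc. \textbf{3} (1990) 713--770.

\bibitem{Si97} C.~Simpson, \emph{The Hodge filtration on nonabelian cohomology}, Proc. Sympos. Pure Math. \textbf{62} (1997) 217--281.

\bibitem{Si22} C.~Simpson, \emph{The twistor geometry of parabolic structures in rank two}, Proc. Indian Acad. Sci. Math. Sci. \textbf{132} (2022), Paper No.~54.

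\end{thebibliography}
\end{document}
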